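\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{rhp}{Riemann-Hilbert Problem}

\let\Im\undefined\DeclareMathOperator{\Im}{Im}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\bA}{\mathbf{A}}\newcommand{\bB}{\mathbf{B}}\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}\newcommand{\bF}{\mathbf{F}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}\newcommand{\bJ}{\mathbf{J}}\newcommand{\bK}{\mathbf{K}}
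\newcommand{\bM}{\mathbf{M}}\newcommand{\bN}{\mathbf{N}}\newcommand{\bR}{\mathbf{R}}
\newcommand{\bS}{\mathbf{S}}\newcommand{\bU}{\mathbf{U}}\newcommand{\bV}{\mathbf{V}}
\newcommand{\bY}{\mathbf{Y}}\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bc}{\mathbf{c}}\newcommand{\bd}{\mathbf{d}}\newcommand{\be}{\mathbf{e}}
\newcommand{\bm}{\mathbf{m}}\newcommand{\bn}{\mathbf{n}}\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}\newcommand{\bv}{\mathbf{v}}\newcommand{\bw}{\mathbf{w}}
\newcommand{\bPsi}{\mathbf{\Psi}}\newcommand{\bGam}{\mathbf{\Gamma}}
\newcommand{\bXi}{\mathbf{\Xi}}\newcommand{\bSig}{\mathbf{\Sigma}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\ds}{\cdot\boldsymbol{\sigma}}

\title[Rogue waves of infinite order on arbitrary backgrounds]{Painlev\'e, Multicritical, and Brownian Rogue Waves of Infinite Order on Arbitrary Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
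\keywords{Rogue waves; B\"acklund transformations; Nonlinear Schr\"odinger equation; Random matrix products.}

\begin{document}
\begin{abstract}
We apply a long chain of B\"acklund transformations, with data that may change at every step, to an arbitrary local classical solution of the focusing nonlinear Schr\"odinger equation. We prove that the near field is independent of this background to leading order, and we compute the first correction. The known rogue wave of infinite order is determined by the mean polarization of the chain. When the mean vanishes, new universal solutions appear: a multicritical hierarchy for periodic chains, and a solution driven by Brownian motion for random chains.
\end{abstract}
\maketitle

\section{Introduction}
We study the large waves produced by applying many B\"acklund transformations to a solution of the focusing nonlinear Schr\"odinger (NLS) equation
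\begin{equation}\label{nls}
\ii q_t+\tfrac12q_{xx}+|q|^2q=0.
\end{equation}
A function $q$ solves \eqref{nls} exactly when the Lax pair $\bu_x=\bU[q]\bu$, $\bu_t=\bV[q]\bu$ is compatible for all $\lambda\in\mathbb{C}$, where
\[
\bU[q]:=-\ii\lambda\sigma_3+\bJ[q],\quad
\bV[q]:=\lambda\bU[q]+\tfrac{\ii}{2}\sigma_3\big(\bJ[q]_x-\bJ[q]^2\big),\quad
\bJ[q]:=\begin{bmatrix}0&q\\-q^*&0\end{bmatrix}.
\]

The \emph{rogue wave of infinite order} is a solution of \eqref{nls} related to the Painlev\'e-III equation. Suleimanov \cite{Sul} found it as a formal regularization of self-focusing, a role later justified in \cite{BJM}. Bilman, Ling, and Miller \cite{BLM20} proved that it is the near-field limit of fundamental rogue waves of growing order. Bilman and Buckingham \cite{BB} obtained a family of such limits from multiple-pole solitons. This family is analyzed in \cite{BM24}, where its members are shown to have finite mass ($L^2$ norm).

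Our starting point is the universality theorem of Bilman and Miller \cite[Theorem 3.6]{BM22}. They apply one fixed transformation $n$ times to a global background given by a Riemann-Hilbert problem, and show that the same family appears as $n\to\infty$. They give no rate, and they suggest in their conclusion that the theorem should hold for backgrounds defined only near the focal point. More recently, Gkogkou, Mazzuca, and McLaughlin \cite{GMM} treated random sub-exponential eigenvalues on the zero background, with the solitons aligned so as to maximize the amplitude. They obtained the Painlev\'e-III limit, and a Painlev\'e-V limit for eigenvalues spread over a distance of order $n$. Bilman, Laurens, and Miller \cite{BLM26} upgraded the convergence of multiple-pole solitons to Sobolev norms and identified the perturbation determinant of a class of $L^2$ limits. Gaussian fluctuations of random solitons in a different regime were established in \cite{GGMN}.

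In this paper the background is any classical solution near the focal point, and each step has its own eigenvalue and its own eigenfunction. Theorem~\ref{thm:main} is a two-term near-field expansion that is uniform over chains of all lengths. It shows that the background enters only the second term, and only through its value at the focal point. It also gives a necessary and sufficient condition for universality when the background varies with $n$. As a consequence we prove the local statement suggested in \cite{BM22}, with the optimal rate, and we find the near field in the degenerate case where the limit in \cite{BM22} is zero.

We then determine which limits occur. The direction of an eigenfunction at the focal point is a point of the unit sphere, which we call its \emph{polarization}. Let $\bm\in\mathbb{R}^3$ be the mean along the chain of the polarization times the imaginary part of the eigenvalue. For nondegenerate data, Theorems~\ref{thm:P3}, \ref{thm:periodic}, and \ref{thm:random} give the following classes.
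\begin{center}
\begin{tabular}{llll}
Chain of length $n$ & Height & Width & Limit\\ \hline
$(m_1,m_2)\neq(0,0)$ & $n$ & $n^{-1}$ & Painlev\'e-III rogue wave\\
periodic, $\bm=\mathbf{0}$ & $n^{1/k}$ & $n^{-1/k}$ & multicritical wave of order $k\ge2$\\
i.i.d., $\bm=(0,0,m_3)\neq\mathbf{0}$ & $n^{1/2}$ & $n^{-1}$ & Gaussian field with Bessel covariance\\
i.i.d., $\bm=\mathbf{0}$ & $n^{1/2}$ & $n^{-1/2}$ & Brownian rogue wave
\end{tabular}
\end{center}
To our knowledge the last three classes are new. We prove that the multicritical waves and the isotropic Brownian wave have infinite mass, so no symmetry of \eqref{nls} relates them to the Painlev\'e-III family.

Several of our tools are known. The description of a chain by a jump on a large circle comes from \cite{BM19,BM22}. The dressing action of a loop group and its relation to B\"acklund transformations are developed in \cite{TU}, and global solvability follows from \cite{Zhou} or \cite{Brander}; we reprove these facts because we need explicit bounds. Diffusion limits of matrix products are classical \cite{SV}, and were used with an analytic spectral parameter in \cite{KVV}.

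Section~\ref{sec:background} contains the estimates for the dressing of a local background. Section~\ref{sec:superposition} applies them to chains and takes the limits.

\subsubsection*{On notation}
Matrices and vectors are set in boldface, and $\be_1:=(1,0)^\top$. A star is complex conjugation and a dagger is the conjugate transpose. We write $\|\cdot\|$ for the Euclidean norm and its operator norm, so $\|\bA^{-1}\|=\|\bA\|\ge1$ for a $2\times2$ matrix with $\det\bA=1$. The Pauli matrices are $\sigma_1,\sigma_2,\sigma_3$, and $\bm\ds:=\sum_km_k\sigma_k$. A matrix function is \emph{admissible} if $\det\bA\equiv1$ and $\bA(\Lambda^*)^\dagger\bA(\Lambda)\equiv\I$; it is then unitary for real $\Lambda$. The symbol $\oint$ means counterclockwise integration over $|\Lambda|=\frac32$. Constants $C$ may change from line to line.

\section{Local Background Fields}\label{sec:background}
We need only the following hypothesis on the background.

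\begin{assumption}[Background]\label{a:background}
The function $q_0$ is a \emph{local solution}: it solves \eqref{nls} on a closed rectangle centered at $(x_0,t_0)$, and $q_0$, $\partial_xq_0$, $\partial_x^2q_0$, $\partial_tq_0$ are continuous there.
\end{assumption}

The \emph{frame} of a local solution is the matrix solution $\bF(\lambda;x,t)$ of its Lax pair that equals $\I$ at the center of the rectangle. It is entire in $\lambda$ and admissible. For $\rho>0$ put
\[
(\cS_\rho q)(X,T):=\rho^{-1}q(x_0+\rho^{-1}X,\,t_0+\rho^{-2}T).
\]
This is a local solution centered at the origin, with spectral parameter $\Lambda=\lambda/\rho$. In the rest of this section $p$ is a local solution in the variables $(X,T)$, with frame $\bF$. We set $B_R:=[-R,R]^2$ and $\|p\|_R:=\max_{B_R}(|p|+|p_X|)$.

\begin{assumption}[Loop]\label{a:loop}
The matrix $\bG(\Lambda)$ is admissible, analytic for $|\Lambda|>1$, continuous for $|\Lambda|\ge1$, and tends to $\I$ as $\Lambda\to\infty$.
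\end{assumption}

These loops form a group $\cG$. It is complete and separable for the distance given by $\|\bG\|_\infty:=\max_{|\Lambda|=1}\|\bG(\Lambda)\|$.

\begin{rhp}[Dressing]\label{rhp}
Given $\bG\in\cG$ and $(X,T)$, find matrices $\bH(\Lambda)$ and $\bE(\Lambda)$ such that:
\begin{itemize}
\item \textbf{Analyticity:} $\bE$ is entire, and $\bH$ is analytic for $|\Lambda|>1$ and continuous for $|\Lambda|\ge1$.
\item \textbf{Jump condition:} $\bH=\bE\bY$ for $|\Lambda|\ge1$, where $\bY:=\bG\bF^{-1}$.
\item \textbf{Normalization:} $\bH=\I+\bH_1\Lambda^{-1}+\bH_2\Lambda^{-2}+\cdots$ as $\Lambda\to\infty$.
\end{itemize}
\end{rhp}

Everything in Section~\ref{sec:superposition} rests on the next two propositions.

\begin{proposition}\label{prop:dress}
Riemann-Hilbert Problem~\ref{rhp} has a unique solution, and
\[
\bG\bullet p:=p+2\ii(\bH_1)_{12}
\]
is a local solution on the same rectangle as $p$, with frame $\bE$. Moreover $\I\bullet p=p$ and $\bG'\bullet(\bG\bullet p)=(\bG'\bG)\bullet p$.
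\end{proposition}

\begin{proposition}\label{prop:stable}
For each $K\ge1$ there is a constant $C$ with the following property. Let $R\ge1$, suppose that $\|\bG\|_\infty$, $\|\bG'\|_\infty$, $\|p\|_R$, $\|p'\|_R$ are at most $K$, and put $\delta:=\|\bG'-\bG\|_\infty+\|p'-p\|_R$. Then
\begin{equation}\label{lip}
\|\bG'\bullet p'-\bG\bullet p\|_R\le\ee^{CR}\delta.
\end{equation}
If $\bF'$ is the frame of $p'$ and $\bPsi:=\bH\bF$, then on $B_R$
\begin{equation}\label{lin}
\Big|\bG'\bullet p'-\bG\bullet p-(p'-p)-\frac1\pi\oint\big[\bPsi(\bG^{-1}\bG'-\bF^{-1}\bF')\bPsi^{-1}\big]_{12}\dd\Lambda\Big|\le\ee^{CR}\delta^2.
\end{equation}
\end{proposition}

We prepare the proofs with two lemmas. Let $\mathcal{A}$ be the annulus $1\le|\Lambda|\le2$.

\begin{lemma}\label{lem:apriori}
Riemann-Hilbert Problem~\ref{rhp} has at most one solution, and $\bH,\bE$ are admissible. If $\|\bY\|\le L$ on $\mathcal{A}$, then $\|\bH\|\le L^5$ and $\|\bE\|\le L^5$ on $\mathcal{A}$.
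\end{lemma}
\begin{proof}
By Liouville's theorem, $\det\bH=\det\bE=1$, and any two solutions satisfy $\bH'\bH^{-1}=\bE'\bE^{-1}=\I$. The map $\bA\mapsto(\bA(\Lambda^*)^\dagger)^{-1}$ sends solutions to solutions, which proves admissibility.

Let $h(s)$ and $e(s)$ be the maxima of $\log\|\bH\|$ and $\log\|\bE\|$ on $|\Lambda|=s$. Both are nonnegative, $e$ is nondecreasing, and $|h-e|\le\log L$ on $[1,2]$. As a function of $z=1/\Lambda$, $\log\|\bH\|$ is subharmonic in the unit disk and vanishes on the real diameter. In the upper half-disk the harmonic measure of the arc is $\frac2\pi\arg\frac{1+z}{1-z}\le\frac4\pi\arctan|z|$, and the lower half-disk is symmetric. Since $\frac4\pi\arctan\frac12<\frac35$, we get $h(2)\le\frac35h(1)$. Therefore
\[
h(1)\le e(2)+\log L\le h(2)+2\log L\le\tfrac35h(1)+2\log L.
\]
Thus $h(1)\le5\log L$ and $e(2)\le4\log L$. The maximum principle finishes the proof.
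\end{proof}

\begin{lemma}\label{lem:diff}
Let $(\bH,\bE)$ and $(\bH',\bE')$ be solutions for $\bY$ and $\bY'$. Suppose $\|\bY\|,\|\bY'\|\le L$ and $\|\bY'-\bY\|\le\eta$ on $\mathcal{A}$. Then $\|\bH'-\bH\|$ and $\|\bE'-\bE\|$ are at most $4L^{15}\eta$ on $|\Lambda|=\frac32$, and
\begin{equation}\label{diff}
\bH_1'-\bH_1=\frac1{2\pi\ii}\oint\bE'(\bY'-\bY)\bH^{-1}\dd\Lambda.
\end{equation}
\end{lemma}
\begin{proof}
The jump conditions give
\[
\bE'(\bY'-\bY)\bH^{-1}=(\bH'\bH^{-1}-\I)-(\bE'\bE^{-1}-\I).
\]
The left side is at most $L^{10}\eta$ on $\mathcal{A}$. The two terms on the right are the negative and the nonnegative parts of its Laurent series. By Cauchy's formula each is at most $4L^{10}\eta$ on $|\Lambda|=\frac32$. Multiplying by $\bH$ or $\bE$ gives the bounds, and integrating gives \eqref{diff}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dress}]
The loops $\bG(\Lambda/s)$, $0\le s\le1$, form a continuous path in $\cG$ from $\I$ to $\bG$. For $s=0$ the solution is $(\I,\bF)$. Given a solution for $\bY$, we seek one for $\bY'$ in the form $(\widehat\bH\bH,\widehat\bE\bE)$. This requires
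\[
\widehat\bH=\widehat\bE\big(\I+\bE(\bY'-\bY)\bH^{-1}\big),\qquad|\Lambda|=\tfrac32.
\]
When $L^{10}\eta$ is small, this is a small-norm problem and is solved by a Neumann series. The jump condition then continues the two factors to the required domains. By Lemma~\ref{lem:apriori} the permitted step in $s$ is uniform, so finitely many steps reach $s=1$. The same series shows that $\bH$ and $\bE$ are continuously differentiable in $(X,T)$.

Write $P:=\bG\bullet p$. Since $\bE=\bH\bF\bG^{-1}$, the entire function $\bE_X\bE^{-1}$ equals $\bH_X\bH^{-1}+\bH\bU[p]\bH^{-1}$. It therefore equals its polynomial part $\bU[p]+\ii[\sigma_3,\bH_1]$. This is $\bU[P]$, because $\bH_1^\dagger=-\bH_1$. The coefficient of $\Lambda^{-1}$ in $\bH_X=\bU[P]\bH-\bH\bU[p]$ is
\begin{equation}\label{H1X}
\partial_X\bH_1=-\ii[\sigma_3,\bH_2]+\bJ[P]\bH_1-\bH_1\bJ[p].
\end{equation}
The off-diagonal part of $\bH_1$ is $-\frac\ii2\sigma_3(\bJ[P]-\bJ[p])$. Together with the diagonal part of \eqref{H1X}, this gives
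\[
-\partial_X\bH_1=\tfrac\ii2\sigma_3\big(\bJ[P]_X-\bJ[P]^2-\bJ[p]_X+\bJ[p]^2\big).
\]
Likewise $\bE_T\bE^{-1}$ is the polynomial part of $\bH\bV[p]\bH^{-1}$, namely
\[
\Lambda\bU[P]-\partial_X\bH_1+\tfrac\ii2\sigma_3\big(\bJ[p]_X-\bJ[p]^2\big)=\bV[P].
\]
By \eqref{H1X}, $P_{XX}$ is continuous, so compatibility shows that $P$ is a local solution. At the origin $(\bH,\bE)=(\bG,\I)$, so $\bE$ is its frame. Finally, $\bH\bF=\bE\bG$ and $\bH'\bE=\bE'\bG'$ imply $\bH'\bH\bF=\bE'\bG'\bG$, which is the group law.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stable}]
Gronwall's inequality gives $\|\bF\|,\|\bF'\|\le\ee^{CR}$ and $\|\bF'-\bF\|\le\ee^{CR}\delta$ on $\mathcal{A}\times B_R$. So the lemmas apply with $L=\ee^{CR}$ and $\eta=\ee^{CR}\delta$. They bound $\bH_1,\bH_2$ by $\ee^{CR}$ and their increments by $\ee^{CR}\delta$. With \eqref{H1X}, this proves \eqref{lip}.

In \eqref{diff} we may replace $\bE'$ by $\bE=\bPsi\bG^{-1}$, and $\bY'-\bY$ by
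\[
(\bG'-\bG)\bF^{-1}-\bG\bF^{-1}(\bF'-\bF)\bF^{-1},
\]
at a cost of $\ee^{CR}\delta^2$. Since $\bF^{-1}\bH^{-1}=\bPsi^{-1}$, the result is \eqref{lin}.
\end{proof}

The zero background has frame $\bF_0:=\ee^{-\ii\Lambda(X+\Lambda T)\sigma_3}$. We write $Q_\bG:=\bG\bullet0$, which is a smooth solution on all of $\mathbb{R}^2$, and $\bPsi_\bG:=\bH\bF_0$. If $\bG$ is diagonal, then $\bH=\bG$ and $Q_\bG\equiv0$.

\section{Extreme Superposition with Varying Data}\label{sec:superposition}
\subsection{Chains of B\"acklund transformations}
Let $\xi=\alpha+\ii\beta$ with $\beta>0$, and let $\bc\in\mathbb{C}^2\setminus\{\mathbf0\}$. The elementary B\"acklund transformation of a local solution $q$ with frame $\bF$ is
\begin{equation}\label{BT}
q\mapsto q+4\beta\frac{s_1s_2^*}{\|\bs\|^2},\qquad\bs:=\bF(\xi;x,t)\bc.
\end{equation}
Let $\bPi$ be the orthogonal projection onto $\bc$. The polarization is the unit vector $\bn(\bc)\in\mathbb{R}^3$ defined by $\bn(\bc)\ds=2\bPi-\I$. For $|\lambda|>|\xi|$ put
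\begin{equation}\label{factor}
\bK(\lambda;\xi,\bc):=\ee^{-\ii\phi(\lambda)\,\bn(\bc)\ds},\qquad
\phi(\lambda):=\frac\ii2\log\frac{\lambda-\xi}{\lambda-\xi^*}=\sum_{k\ge1}\frac{\Im(\xi^k)}{k\lambda^k}.
\end{equation}
Up to a scalar factor independent of $\bc$, this matrix is $\I-\bPi+\frac{\lambda-\xi}{\lambda-\xi^*}\bPi$. Since $\bF(\xi)\bc=\bs$ and $\bs^\dagger\bF(\xi^*)=\bc^\dagger$, the product $\bK(\lambda;\xi,\bs)\bF(\lambda)\bK(\lambda;\xi,\bc)^{-1}$ is entire. Hence, after rescaling by any $\rho>|\xi|$, \eqref{BT} is dressing by $\bK(\rho\Lambda;\xi,\bc)$, with $\bH=\bK(\rho\Lambda;\xi,\bs)$.

A \emph{chain} is a sequence of data $(\xi_j,\bc_j)$, with $\xi_j=\alpha_j+\ii\beta_j$. It produces $q_j$ from $q_{j-1}$ by \eqref{BT}. Every iteration of elementary transformations has this form, with $\bc_j$ the value at $(x_0,t_0)$ of the eigenfunction used in step $j$. Write
\[
\bK_j:=\bK(\,\cdot\,;\xi_j,\bc_j),\qquad\bG^{[n]}:=\bK_n\cdots\bK_1,\qquad\bv_j:=\beta_j\bn(\bc_j).
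\]
By Proposition~\ref{prop:dress}, for every $\rho>\max_{j\le n}|\xi_j|$,
\begin{equation}\label{rep}
\cS_\rho q_n=\bG\bullet\cS_\rho q_0,\qquad\bG(\Lambda):=\bG^{[n]}(\rho\Lambda).
\end{equation}
For constant data, the matrix equal to $\bH$ outside the circle and to $\bE\bF^{-1}$ inside solves \cite[Riemann-Hilbert Problem 4]{BM22}. The factor used there is $\bK^2$, so the $n$th iterate of \cite{BM22} is our $q_{2n}$.

Since $|\Im(\xi^k)|\le k\beta|\xi|^{k-1}$, for $|\lambda|\ge2|\xi_j|$ we have
\begin{equation}\label{Kbound}
\|\bK_j(\lambda)\|\le\ee^{2\beta_j/|\lambda|},\qquad
\bK_j(\lambda)=\I-\ii\lambda^{-1}\bv_j\ds+O\big(\beta_j|\xi_j||\lambda|^{-2}\big).
\end{equation}

\subsection{Removal of the background}
We can now state the main estimate.

\begin{theorem}\label{thm:main}
\emph{(a)} Let $q_0$ satisfy Assumption~\ref{a:background}, let $a:=q_0(x_0,t_0)$, and let $K\ge1$. There is a constant $C$, depending only on $q_0$ and $K$, with the following property. Take any chain of any length $n$, and any $\rho>\max_{j\le n}|\xi_j|$ for which the loop $\bG$ in \eqref{rep} satisfies $\|\bG\|_\infty\le K$. Then for $1\le R\le\rho/C$ and $(X,T)\in B_R$,
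\begin{equation}\label{main}
\big|q_n(x_0+\rho^{-1}X,t_0+\rho^{-2}T)-\rho\,Q_\bG(X,T)-L_\bG(X,T)\big|\le\frac{\ee^{CR}}{\rho},
\end{equation}
where, with $\bPsi=\bPsi_\bG$,
\[
L_\bG:=\frac1{2\pi\ii}\oint\big(a\,\Psi_{11}^2-a^*\Psi_{12}^2\big)\frac{\dd\Lambda}{\Lambda},\qquad|L_\bG|\le\ee^{CR}|a|.
\]

\emph{(b)} Fix $R\ge1$. Let the background, the chain, and $\rho$ all depend on $n$. Suppose that $\cS_\rho q_0$ is defined on $B_R$ and that the loops in \eqref{rep} converge in $\cG$ to $\bG_\infty$. Then $\|\cS_\rho q_n-Q_{\bG_\infty}\|_R\to0$ if and only if $\|\cS_\rho q_0\|_R\to0$.
\end{theorem}

\begin{proof}
Put $p:=\cS_\rho q_0$ and let $\bF$ be its frame. For $C$ large, $p$ is defined on $B_R$. There $\|p\|_R=O(\rho^{-1})$, $p=a\rho^{-1}+O(R\rho^{-2})$, and $p_X=O(\rho^{-2})$. Let
\[
\bA:=\frac1{2\ii}\begin{bmatrix}0&a\\a^*&0\end{bmatrix},\qquad\text{so that}\quad\ii[\sigma_3,\bA]=\bJ[a].
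\]
The matrix $\bF_0+(\rho\Lambda)^{-1}[\bA,\bF_0]$ equals $\I$ at the origin. For $\Lambda\in\mathcal{A}$ it solves the Lax pair of $p$ up to a residual $O(\ee^{CR}\rho^{-2})$. By Gronwall's inequality it differs from $\bF$ by a quantity of the same order. Hence
\[
\bPsi(\I-\bF_0^{-1}\bF)\bPsi^{-1}=(\rho\Lambda)^{-1}\big(\bPsi\bA\bPsi^{-1}-\bH\bA\bH^{-1}\big)+O(\ee^{CR}\rho^{-2}).
\]
Insert this in \eqref{lin}, applied to the pairs $(\bG,0)$ and $(\bG,p)$. The term $\bH\bA\bH^{-1}$ contributes $-2\ii A_{12}/\rho=-a/\rho$, which cancels $p$ up to $O(R\rho^{-2})$. Since $(\bPsi\bA\bPsi^{-1})_{12}=A_{12}\Psi_{11}^2-A_{21}\Psi_{12}^2$, the other term contributes $L_\bG/\rho$. This proves \eqref{main}, and Lemma~\ref{lem:apriori} gives the bound on $L_\bG$.

In (b), sufficiency is \eqref{lip}. For necessity, apply \eqref{lip} to $\cS_\rho q_0=\bG^{-1}\bullet\cS_\rho q_n$ and $0=\bG_\infty^{-1}\bullet Q_{\bG_\infty}$.
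\end{proof}

By \eqref{Kbound}, every chain satisfies the hypothesis of (a) with $K=\ee^2$ once $\rho\ge2\max_j|\xi_j|+\sum_j\beta_j$. Cancellations among the factors allow a much smaller $\rho$, and this is the source of the new limits below.

\begin{remark}[The degenerate case]\label{rem:degenerate}
For constant data with $c_1c_2=0$, the limit in \cite{BM22} is zero. In this case $\bG^{[2n]}(n\Lambda)$ is diagonal and equals $\ee^{\mp2\ii\beta\sigma_3/\Lambda}+O(n^{-1})$, with the upper sign for $c_2=0$. So \eqref{main} gives, without any division by $n$,
\[
q_{2n}(x_0+n^{-1}X,t_0+n^{-2}T)=a\,\cJ(\pm2\beta;X,T)+O(n^{-1})
\]
on bounded sets, where
\begin{equation}\label{J}
\cJ(\mu;X,T):=\frac1{2\pi\ii}\oint\ee^{-2\ii(\Lambda X+\Lambda^2T+\mu/\Lambda)}\frac{\dd\Lambda}{\Lambda}.
\end{equation}
This function solves the linear equation $\ii\cJ_T+\frac12\cJ_{XX}=0$, and $\cJ(\mu;X,0)$ is the Bessel function $J_0(4\sqrt{\mu X})$.
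\end{remark}

\subsection{Passage to the limit for deterministic chains}
For an integer $k\ge1$ and $\bm\in\mathbb{R}^3$, define
\[
Q_{k,\bm}:=Q_\bG\quad\text{with}\quad\bG(\Lambda)=\exp\big(-\ii\Lambda^{-k}\bm\ds\big).
\]
The limit found in \cite{BM22} is $Q_{1,\bm}$ with $\bm=2\beta\bn(\bc)$. For $k\ge2$ we call $Q_{k,\bm}$ \emph{multicritical}. From now on $q_0$ is a fixed background satisfying Assumption~\ref{a:background}.

\begin{theorem}\label{thm:P3}
Suppose that $\sum_{j\le n}\beta_j=O(n)$, $|\xi_n|=o(n)$, and $n^{-1}\sum_{j\le n}\bv_j\to\bm$. Then
\[
\delta_n:=\frac1n\Big(1+\max_{j\le n}|\xi_j|+\max_{k\le n}\Big\|\sum_{j\le k}\bv_j-k\bm\Big\|\Big)\to0,
\]
and there is a constant $C$ such that, for large $n$ and $1\le R\le n/C$,
\[
\max_{B_R}|\cS_nq_n-Q_{1,\bm}|\le\ee^{CR}\delta_n.
\]
\end{theorem}
\begin{proof}
That $\delta_n\to0$ is immediate from the hypotheses. Let $|\Lambda|=1$, $\lambda=n\Lambda$, and $\bM:=-\ii\Lambda^{-1}\bm\ds$. Write $\bK_j=\I+\bB_j+\bR_j$ with $\bB_j:=-\ii\lambda^{-1}\bv_j\ds$. By \eqref{Kbound}, the products $\bG^{[k]}$ with $k\le n$ are uniformly bounded, $\sum_{j\le n}\|\bB_j\|=O(1)$, and $\sum_{j\le n}\|\bR_j\|=O(\delta_n)$.

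The sums $\bD_k:=\sum_{j\le k}(\bB_j-\bM/n)$ have norm at most $\delta_n$. The matrices $\bZ_k:=(\I-\bD_k)\bG^{[k]}$ satisfy $\bZ_0=\I$ and
\[
\bZ_k-(\I+\bM/n)\bZ_{k-1}=\big(\bR_k-\bD_k(\bB_k+\bR_k)+n^{-1}\bM\bD_{k-1}\big)\bG^{[k-1]}.
\]
The norms of the right sides sum to $O(\delta_n)$. Hence $\bZ_n=(\I+\bM/n)^n+O(\delta_n)$, and so $\bG^{[n]}(n\Lambda)=\ee^{\bM}+O(\delta_n)$. Now use Theorem~\ref{thm:main} and \eqref{lip}.
\end{proof}

For constant data $\delta_n=O(n^{-1})$. This yields the theorem of \cite{BM22} for every local background, with error $O(n^{-1})$ on bounded sets. The convergence is even uniform on $B_R$ for $R$ a small multiple of $\log n$. The rate is optimal when $a\ne0$, since \eqref{BT} gives $q_n(x_0,t_0)=a+nQ_{1,\bm}(0,0)$ exactly.

If $\bm=\mathbf0$, the limit in Theorem~\ref{thm:P3} vanishes and a different scale is needed.

\begin{theorem}\label{thm:periodic}
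Let the chain have period $\ell$, with $\bG^{[\ell]}\not\equiv\I$. Define $k\ge1$ and $\bm\in\mathbb{R}^3\setminus\{\mathbf0\}$ by
\begin{equation}\label{order}
\bG^{[\ell]}(\lambda)=\I-\ii\lambda^{-k}\bm\ds+O(\lambda^{-k-1}),\qquad\lambda\to\infty.
\end{equation}
Then, uniformly on bounded sets as $N\to\infty$,
\[
\cS_{N^{1/k}}\,q_{N\ell}=Q_{k,\bm}+O(N^{-1/k}).
\]
Every such pair $(k,\bm)$ arises from a periodic chain whose eigenvalues are all equal.
\end{theorem}
\begin{proof}
Admissibility makes the first nonzero coefficient of $\bG^{[\ell]}-\I$ traceless and anti-Hermitian, so it has the form in \eqref{order}. For $\rho=N^{1/k}$ and $|\Lambda|=1$,
\[
\bG^{[N\ell]}(\rho\Lambda)=\exp\big(N\log\bG^{[\ell]}(\rho\Lambda)\big)=\exp\big(-\ii\Lambda^{-k}\bm\ds+O(\rho^{-1})\big).
\]
Theorem~\ref{thm:main} and \eqref{lip} give the limit.

For the last claim take all $\xi_j=\ii\beta$. A single factor has $k=1$. Reversing the polarization inverts a factor, so the products of factors form a group. Suppose that a product has data $(k,\bm)$, and choose a factor whose vector $\bv$ is orthogonal to $\bm$. Since $[\bm\ds,\bv\ds]=2\ii(\bm\times\bv)\ds$, their group commutator has data $(k+1,2\,\bm\times\bv)$. So every $k$ occurs. Rotating all polarizations rotates $\bm$, and $\|\bm\|$ is proportional to $\beta^k$.
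\end{proof}

\begin{remark}
Different values of $k$ give different solutions. Let $h_j:=(\bH_j)_{12}$ be the coefficients for $Q=Q_{k,\bm}=2\ii h_1$. The equation for $\bH_X$ gives $\partial_Xh_j=-2\ii h_{j+1}+Q\,(\bH_j)_{22}$, and $\bH=\bG$ at the origin. By induction, $\partial_X^jQ(0,0)=0$ for $j<k-1$, while
\[
\partial_X^{k-1}Q(0,0)=2(-2\ii)^{k-1}(m_1-\ii m_2).
\]
\end{remark}

\subsection{Passage to the limit for random chains}
Now let the pairs $(\xi_j,\bc_j)$ be independent and identically distributed, with $\Ex|\xi_1|^2<\infty$. The two members of a pair may depend on each other. Put
\[
\bm:=\Ex\bv_1,\qquad\bSig:=\operatorname{Cov}(\bv_1),\qquad\bd:=\Ex[\alpha_1\bv_1],\qquad\kappa:=\Ex\beta_1^2,
\]
and let $\bw(s)$ be a Brownian motion in $\mathbb{R}^3$ with covariance $s\bSig$. When $\bm=\mathbf0$ we have $\kappa=\operatorname{tr}\bSig$. In that case consider, for $\Lambda\neq0$, the It\^o equation
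\begin{equation}\label{SDE}
\mathrm{d}\bGam=\Big(-\frac{\ii}{\Lambda}\dd\bw(s)\ds-\frac1{\Lambda^2}\Big(\ii\,\bd\ds+\frac\kappa2\I\Big)\dd s\Big)\bGam,\qquad\bGam|_{s=0}=\I.
\end{equation}
We write $\bGam(\Lambda)$ for the solution at $s=1$, and $\Rightarrow$ for convergence in law.

\begin{theorem}\label{thm:random}
For every $R\geq1$, the following limits hold in the uniform norm on $B_R$.

\emph{(a)} Almost surely $\cS_nq_n\to Q_{1,\bm}$. Moreover, with $\bM:=-\ii\Lambda^{-1}\bm\ds$ and $\bPsi:=\bPsi_{\exp\bM}$,
\[
\sqrt n\,(\cS_nq_n-Q_{1,\bm})\Rightarrow Z:=\frac1\pi\oint[\bPsi\bXi\bPsi^{-1}]_{12}\dd\Lambda,\qquad
\bXi:=-\frac\ii\Lambda\int_0^1\ee^{-s\bM}(\mathrm{d}\bw(s)\ds)\,\ee^{s\bM}.
\]

\emph{(b)} If $m_1=m_2=0$, then $Q_{1,\bm}\equiv0$, and the Gaussian field $Z$ is given in terms of \eqref{J} by
\[
Z(X,T)=2\int_0^1\cJ\big((1-s)m_3;X,T\big)\,\big(\mathrm{d}w_1(s)-\ii\dd w_2(s)\big).
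\]

\emph{(c)} If $\bm=\mathbf0$, then $\bGam$ can be realized as a random element of $\cG$ that is analytic for all $\Lambda\ne0$, and
\[
\cS_{\sqrt n}\,q_n\Rightarrow Q_\bGam.
\]
\end{theorem}

We call $Q_\bGam$ the \emph{Brownian rogue wave}. It is a random global solution of \eqref{nls} whose law depends only on $\bSig$ and $\bd$. If the polarizations are uniform on the sphere and independent of the eigenvalues, then $\bd=\mathbf0$ and $\bSig$ is a multiple of the identity. In this \emph{isotropic} case \eqref{SDE} is a Brownian motion on $SU(2)$ for each real $\Lambda$, and the limit law is unique up to scaling.

In (b), at $T=0$,
\[
\Ex\big[Z(X,0)Z(X',0)^*\big]=4(\Sigma_{11}+\Sigma_{22})\int_0^1J_0\big(4\sqrt{sm_3X}\big)J_0\big(4\sqrt{sm_3X'}\big)\dd s.
\]
This is a multiple of the hard-edge Bessel kernel of random matrix theory \cite{TW}.

The proof uses the following special case of a theorem of Kurtz and Protter \cite[Theorem 5.4]{KP}. Let c\`adl\`ag matrix processes $\bS_n$ on $[0,1]$ converge in law to a continuous process $\bS$. Suppose that $\bS_n$ is the sum of a martingale and an adapted process, whose expected quadratic variation and expected total variation, respectively, are bounded in $n$. Then the solutions of $\mathrm{d}\bGam_n(s)=\mathrm{d}\bS_n(s)\,\bGam_n(s-)$, $\bGam_n(0)=\I$, converge in law to the solution of $\mathrm{d}\bGam=\mathrm{d}\bS\,\bGam$, $\bGam(0)=\I$.

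\begin{proof}[Proof of Theorem~\ref{thm:random}]
The strong law of large numbers gives the hypotheses of Theorem~\ref{thm:P3} almost surely, and hence the first claim in (a). This step needs only $\Ex|\xi_1|<\infty$.

\emph{Step 1: truncation and expansion.} Take $\rho=n$ for (a) and $\rho=\sqrt n$ for (c), and put $\lambda=\rho\Lambda$. Let $\widehat\bK_j:=\bK_j$ if $|\xi_j|\le\rho/4$, and $\widehat\bK_j:=\I$ otherwise. Since $n\,\mathbb{P}(|\xi_1|>\rho/4)\to0$, with probability tending to one none of the first $n$ factors is changed.

Let $\tau_j:=\min(1,|\xi_j|/\rho)$. By \eqref{factor}, uniformly for $|\Lambda|\ge\frac12$,
\begin{align*}
\widehat\bK_j&=\I-\ii\lambda^{-1}\bv_j\ds+O(\rho^{-1}|\xi_j|\tau_j)\\
&=\I-\ii\lambda^{-1}\bv_j\ds-\lambda^{-2}\big(\ii\alpha_j\bv_j\ds+\tfrac12\beta_j^2\I\big)+O(\rho^{-2}|\xi_j|^2\tau_j).
\end{align*}
Dominated convergence then gives
\begin{align}
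\overline\bK&:=\Ex\widehat\bK_j=\I-\ii\lambda^{-1}\bm\ds-\lambda^{-2}\big(\ii\,\bd\ds+\tfrac12\kappa\I\big)+o(\rho^{-2}),\label{mean}\\
\bN_j&:=\widehat\bK_j-\overline\bK=-\ii\lambda^{-1}(\bv_j-\bm)\ds+\bR_j,\qquad\Ex\bR_j=\mathbf0,\quad\Ex\|\bR_j\|^2=o(\rho^{-2}).\label{noise}
\end{align}
In both cases $\|\overline\bK\|^n=O(1)$.

Expand $\widehat\bG:=(\overline\bK+\bN_n)\cdots(\overline\bK+\bN_1)$ according to the set of indices at which $\bN_j$ is chosen. The $\bN_j$ are independent and centered, so distinct terms are orthogonal for the inner product $\Ex\operatorname{tr}(\bA^\dagger\bB)$. A term with $r$ such indices has second moment at most $C(C\rho^{-2})^r$, and there are at most $n^r/r!$ of them. Hence
\begin{equation}\label{tail}
\text{the sum of all terms with }r\ge r_0\text{ has second moment }O\big((n/\rho^2)^{r_0}\big).
\end{equation}

\emph{Step 2: the scale $\rho=n$.} By \eqref{mean}, $\overline\bK^{\,j}=\ee^{j\bM/n}+O(n^{-1})$ for $j\le n$. Using \eqref{noise}, and \eqref{tail} with $r_0=2$, we find that $\sqrt n\,(\ee^{-\bM}\widehat\bG-\I)-\bXi_n$ tends to zero in mean square, uniformly for $|\Lambda|=\frac12$, where
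\[
\bXi_n:=-\frac{\ii}{\Lambda\sqrt n}\sum_{j=1}^n\ee^{-j\bM/n}\big((\bv_j-\bm)\ds\big)\ee^{j\bM/n}.
\]
By Cauchy's formula, the supremum of this difference over $|\Lambda|\ge1$ tends to zero in probability. Summation by parts and Donsker's theorem give $\bXi_n\Rightarrow\bXi$ in the same norm.

Apply \eqref{lin} with $p=p'=0$, $\bG=\ee^{\bM}$, and $\bG'=\widehat\bG$. Here $\delta^2=O(n^{-1})$ in probability, so $\sqrt n\,(Q_{\widehat\bG}-Q_{1,\bm})\Rightarrow Z$. By Theorem~\ref{thm:main}, $\cS_nq_n-Q_{\widehat\bG}=O(n^{-1})$ with probability tending to one. This proves (a). In case (b), $\bPsi=\ee^{\bM}\bF_0$ is diagonal, and the formula for $Z$ follows from \eqref{J}.

\emph{Step 3: the scale $\rho=\sqrt n$.} By \eqref{tail} with $r_0=0$, $\Ex\|\widehat\bG\|^2$ is bounded on $|\Lambda|=\frac12$. Cauchy's formula and Montel's theorem show that $\widehat\bG$ is tight in $\cG$.

To identify the limit, fix finitely many values of $\Lambda$ and combine them in a block diagonal matrix. The partial products of the $\widehat\bK_j$ solve the linear equation driven by
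\[
\bS_n(s):=\sum_{j\le ns}\bN_j+\lfloor ns\rfloor(\overline\bK-\I).
\]
By \eqref{mean} and \eqref{noise}, this decomposition has the bounds required by the theorem of Kurtz and Protter. Doob's inequality shows that the $\bR_j$ contribute $o(1)$. So Donsker's theorem gives
\[
\bS_n(s)\Rightarrow-\ii\Lambda^{-1}\bw(s)\ds-s\Lambda^{-2}\big(\ii\,\bd\ds+\tfrac12\kappa\I\big).
\]
Thus every limit point of $\widehat\bG$ has the finite-dimensional distributions of \eqref{SDE} at $s=1$, and $\widehat\bG\Rightarrow\bGam$ in $\cG$. The same argument with all radii multiplied by an arbitrarily small constant shows that $\bGam$ continues analytically to $\Lambda\neq0$, with the distributions given by \eqref{SDE}.

By tightness and Theorem~\ref{thm:main}, $\cS_{\sqrt n}\,q_n-Q_{\widehat\bG}\to0$ in probability. The map $\bG\mapsto Q_\bG$ is continuous by \eqref{lip}, and (c) follows.
\end{proof}

\subsection{Mass of the limiting solutions}
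The solutions $Q_{1,\bm}(\cdot,T)$ belong to $L^2(\mathbb{R})$ \cite[Theorem 1.9]{BM24}. The new nonlinear limits behave differently.

\begin{proposition}\label{prop:mass}
If $k\ge2$ and $(m_1,m_2)\ne(0,0)$, then $Q_{k,\bm}(\cdot,0)\notin L^2(\mathbb{R})$. If $\bd=\mathbf0$ and $\bSig$ has rank at least two, then $Q_\bGam(\cdot,0)\notin L^2(\mathbb{R})$ almost surely.
\end{proposition}

\begin{lemma}\label{lem:mass}
Let $\bG\in\cG$ be analytic for all $\Lambda\ne0$, and put $\psi(\Lambda):=\log\|\bG(\Lambda)\be_1\|$. If $Q_\bG(\cdot,0)\in L^2(\mathbb{R})$, then
\[
I(r):=r\int_0^\pi\psi(r\ee^{\ii\theta})\sin\theta\dd\theta
\]
is bounded above for $r>0$.
\end{lemma}
\begin{proof}
Fix $T=0$ and write $Q=Q_\bG$. For $l>0$ let $\bs(X)$ solve $\bs_X=(\bU[Q]+\ii\Lambda\I)\bs$ with $\bs(-l)=\be_1$, and put $\bu_l(\Lambda):=\bs(0)$. Since $\partial_X\|\bs\|^2=-4\Im(\Lambda)|s_2|^2$, we have $\|\bs\|\le1$ for $X\ge-l$ and $\Im\Lambda\ge0$. For $\Lambda=\ii y$ with $y>0$,
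\[
|s_1(0)-1|\le\int_{-l}^0\int_{-l}^X|Q(X)|\,\ee^{-2y(X-X')}|Q(X')|\dd X'\dd X\le\frac{\|Q\|_{L^2}^2}{2y}.
\]
By Montel's theorem, along a sequence $l\to\infty$ the functions $\bu_l$ converge in the upper half-plane to an analytic function $\bu$. It satisfies $\|\bu\|\le1$ and $u_1(\ii y)=1+O(y^{-1})$.

The frame of $Q$ is $\bH\bF_0\bG^{-1}$, so for $|\Lambda|\ge1$
\[
\bG^{-1}\bu_l=\operatorname{diag}(1,\ee^{2\ii\Lambda l})\,\bH(\Lambda;-l,0)^{-1}\be_1.
\]
Thus $\ee^{-2\ii\Lambda l}(\bG^{-1}\bu_l)_2$ is bounded and analytic for $\Im\Lambda>1$. On $\Im\Lambda=1$ it is at most $\ee^{2l}\|\bG\|_\infty$. The maximum principle gives $|(\bG^{-1}\bu_l)_2|\le\|\bG\|_\infty\ee^{-2l(\Im\Lambda-1)}$ for $\Im\Lambda>1$. Hence $(\bG^{-1}\bu)_2\equiv0$, and $\bu=f\,\bG\be_1$ in the upper half-plane, where $f:=G_{22}u_1-G_{12}u_2$. It follows that
\[
\log|f|\le-\psi,\qquad f(\ii y)=1+O(y^{-1}).
\]

On the domain $\{|\Lambda|>r,\ \Im\Lambda>0\}$, the subharmonic function $\log|f|$ lies below the bounded harmonic function with boundary values $-\psi$. Since $\psi=0$ on the real axis, a sine series shows that this harmonic function equals $-\frac{2}{\pi y}I(r)+O(y^{-2})$ at $\Lambda=\ii y$. Letting $y\to\infty$ bounds $I(r)$ by a constant independent of $r$.
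\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
In the first case $\be_1$ is not an eigenvector of $\bm\ds$, so $\psi=\|\bm\|\,|\Im(\Lambda^{-k})|+O(1)$. Then $I(r)$ grows like $r^{1-k}$ as $r\to0$, and Lemma~\ref{lem:mass} applies.

In the second case let $y:=\Im(1/\Lambda)$, and let $\bn(s)$ be the polarization of the first column of the solution of \eqref{SDE}. It\^o's formula gives
\[
\psi(\Lambda)=y\int_0^1\bn\cdot\mathrm{d}\bw+y^2\int_0^1(\operatorname{tr}\bSig-\bn\cdot\bSig\bn)\dd s.
\]
By the rank condition, the last integrand is at least some constant $c>0$. Hence $\Ex(cy^2-\psi)_+\le\sqrt\kappa\,|y|$. Integrating over $\Lambda=r\ee^{\ii\theta}$ gives $I(r)\ge\frac{4c}{3r}-N(r)$, where $N(r)\ge0$ and $\Ex N(r)\le\frac\pi2\sqrt\kappa$. By Fatou's lemma, $\liminf_{j\to\infty}N(1/j)<\infty$ almost surely. So $I$ is almost surely unbounded above, and Lemma~\ref{lem:mass} applies again.
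\end{proof}

\subsection{Conclusion}
The near field of an extreme superposition is governed by the product $\bG^{[n]}$ alone. A fixed local background contributes only a bounded correction, and a varying background is invisible exactly when it is small on the near-field scale. The Painlev\'e-III rogue wave corresponds to a law of large numbers for this product. When the mean polarization vanishes, commutators produce the multicritical waves and the central limit theorem produces the Brownian wave.

Our estimates concern the near field only. We have not determined the behavior of $Q_{k,\bm}$ for $k\ge2$, or of $Q_\bGam$, at large $(X,T)$, and we have not treated random chains with $\Ex|\xi_1|=\infty$.

\end{document}
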